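\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Finite $p$-groups with many small elements]
{Finite $p$-groups of nilpotency class at least $3$ with many elements in small conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group of nilpotency class at least $3$ whose two smallest conjugacy class sizes are $1$ and $p^n$. We determine $G$ up to isoclinism when the classes of these two sizes contain more than $|G|/p$ elements. In this case $p$ is odd and $n$ is even, and, with explicit exceptions for $n=4$ and $n=6$, the group has no other class size and is unique up to isoclinism. The bound $|G|/p$ is best possible for every odd $p$ and every $n$.
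\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-abelian finite $p$-group, and let $1$ and $p^n$ be its two smallest conjugacy class sizes. We call $n$ the \emph{minimal breadth} of $G$, and we call an element \emph{small} if its class has size $1$ or $p^n$. Let $\sigma(G)$ be the proportion of small elements in $G$. Thus $\sigma(G)=1$ means that $G$ is of \emph{conjugate type} $(1,p^n)$.

Ito \cite{Ito} reduced the study of finite groups with two class sizes to that of $p$-groups. Ishikawa classified these $p$-groups up to isoclinism for $n\le2$ \cite{Ish99}, and showed that their nilpotency class never exceeds $3$ \cite{Ish02}. Mann \cite{Mann} extended the latter result to the subgroup generated by the small elements of any finite $p$-group; see also Isaacs \cite{Isa08}.

The groups of class $3$ with $\sigma(G)=1$ were determined by Naik, Kitture and Yadav \cite{NKY}. For odd $p$ they exist exactly when $n=2m$ is even, and each of them is isoclinic to $\mathcal H_m/\Z(\mathcal H_m)$, a group going back to Dark and Scoppola \cite{DS}. Here
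\begin{equation}\label{Hm}
\mathcal H_m=\left\{
\begin{bmatrix}
1&0&0&0&0\\ a&1&0&0&0\\ c&b&1&0&0\\ d&ab-c&a&1&0\\ f&e&c&b&1
\end{bmatrix}: a,b,c,d,e,f\in\F_{p^m}\right\}.
\end{equation}
Kundu, Naik and Singh \cite{KNS} proved the analogue for Lie algebras over finite fields. In both papers a condition is imposed on every non-central element.

Mann's theorem suggests the question of how many small elements are really needed for such a classification. We give the exact answer.

\medskip
\noindent{\bf Main Theorem.}
{\it Let $G$ be a finite $p$-group of nilpotency class at least $3$ and minimal breadth $n$, and suppose that $\sigma(G)>1/p$. Then $p$ is odd, $n=2m$ is even, $G/\Z(G)\cong{\rm U}_3(p^m)$, and one of the following holds.
\begin{enumerate}
\item $\sigma(G)=1$, and $G$ is isoclinic to $\mathcal H_m/\Z(\mathcal H_m)$.
\item $n=4$, and $\sigma(G)$ is $(p^2+p-1)/p^3$ or $(p^3+2p^2-p-1)/p^4$.
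\item $n=6$, and $\sigma(G)$ is $(p^3+p-1)/p^4$ or $(p^4+p^3+p^2-p-1)/p^5$.
\end{enumerate}
For every odd $p$, case $(1)$ occurs for all $m$, and all four values in $(2)$ and $(3)$ occur. The groups in $(2)$ and $(3)$ are, up to isoclinism, those listed in Theorem \ref{list}. On the other hand, for every odd $p$ and every $n\ge1$ there is a $p$-group $G$ of class $3$ and minimal breadth $n$ with $\sigma(G)=1/p$.}
\medskip

The theorem of \cite{NKY} is the case $\sigma(G)=1$. It is not used in the proof; we need only the class sizes and nilpotency class of the example. The largest of the exceptional values is $41/81$, attained for $p=3$. Hence a group of prime power order and class at least $3$ in which more than $41/81$ of the elements are small has only two class sizes, and this constant is sharp.

If $\sigma(G)>1/p$, then $G$ is generated by its small elements. One might hope that this weaker condition, which suffices in Mann's theorem, still forces $n$ to be even. It does not.

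\begin{thm}\label{generation}
If a finite $p$-group of class $3$ and minimal breadth $n$ is generated by its small elements, then $p$ is odd and $n\ne1,3$. Such groups exist for every odd $p$ and every positive multiple $n$ of $5$.
\end{thm}

We do not decide which other odd values of $n$ occur in Theorem \ref{generation}.

Our notation is as follows. The center, second center, commutator subgroup and third lower central term of $G$ are $\Z(G)$, $\Z_2(G)$, $G'$ and $\gamma_3(G)$. We put $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$. The class of $x$ is $x^G$, and its centralizer in a subgroup $H$ is $\C_H(x)$. The group of $3\times3$ unitriangular matrices over the field $\F_q$ is ${\rm U}_3(q)$, and $\Tr$ is the trace from $\F_q$ to $\F_p$.

\section{Reductions}

Following Hall \cite{Hall}, groups $G$ and $H$ are \emph{isoclinic} if there are isomorphisms $G/\Z(G)\to H/\Z(H)$ and $G'\to H'$ which carry the commutator map of $G$ to that of $H$. Elements in corresponding cosets of the centers have classes of equal size. So the minimal breadth and $\sigma$ are isoclinism invariants.

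We use the following two results.

\begin{thm}[\cite{Mann}]\label{mann}
The small elements of a non-abelian finite $p$-group generate a subgroup of nilpotency class at most $3$.
\end{thm}

\begin{proposition}[{\cite[Section 4]{NKY}}]\label{known}
For odd $p$, the group $\mathcal H_m/\Z(\mathcal H_m)$ has class $3$ and conjugate type $(1,p^{2m})$.
\end{proposition}

\noindent{\bf Hypothesis (A1).} $G$ is a finite $p$-group of class $3$ and minimal breadth $n$, generated by its small elements.
\medskip

By Theorem \ref{mann}, the group in Main Theorem satisfies (A1).

For any finite $p$-group $G$ of class $3$, put
$$Z=\Z(G),\qquad Z_2=\Z_2(G),\qquad V=G/Z_2,\qquad W=G'Z/Z.$$
We write the abelian groups $V$, $W$ and $\gamma_3(G)$ additively. Since $[G',Z_2]=1$, commutation induces biadditive maps $V\times V\to W$ and $W\times V\to\gamma_3(G)$, whose values generate their targets. The first is alternating with trivial radical. The Hall--Witt identity becomes
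\begin{equation}\label{jacobi}
[[u,v],t]+[[v,t],u]+[[t,u],v]=0\qquad(u,v,t\in V).
\end{equation}
For $x\in V$ and $w\in W$, put
$$A(x)=\{v\in V\mid [x,v]=0\},\quad T(x)=[W,x],\quad \C_V(w)=\{v\in V\mid [w,v]=0\},$$
and define $\alpha(x)$ by $p^{\alpha(x)}=[V:A(x)]=|[x,V]|$. If $w=hZ$, then $|h^G|=|[w,V]|$. Therefore
\begin{equation}\label{minimal}
[V:\C_V(w)]=|[w,V]|\ge p^n\qquad(0\ne w\in W).
\end{equation}
Finally, let $S$ be the set of non-zero images in $V$ of small elements. Under (A1) the set $S$ generates $V$, so for every $x\in S$ there is $y\in S$ with $[x,y]\neq0$.

\section{Key results}

We begin by comparing the class of a commutator with the class of one of its entries, in the spirit of \cite[Lemma 1]{Isa08}. It is the case of equality that we shall use most.

\begin{lemma}\label{basic}
Let $G$ be a finite $p$-group of class $3$, let $g\in G$ have image $x$ in $V$, and let $0\ne w\in[x,V]$. Then
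$$|[w,V]|\le p^{\alpha(x)}|T(x)|\le|g^G|.$$
If $g$ is small, then
$$|[w,V]|=p^n,\quad |T(x)|=p^{n-\alpha(x)},\quad [w,A(x)]=[Z_2,g]=T(x),\quad \C_V(w)\le A(x).$$
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the preimage of $A(x)$ in $G$. The map $t\mapsto[t,g]$ is a homomorphism $\widetilde A\to Z$ with kernel $\C_G(g)$. Hence $|g^G|=p^{\alpha(x)}|[\widetilde A,g]|$, where $[\widetilde A,g]\ge[Z_2,g]\ge T(x)$.

Write $w=[x,v]$. For $u\in A(x)$, \eqref{jacobi} gives $[w,u]=[[u,v],x]\in T(x)$. Thus
$$|[w,V]|=[V:A(x)+\C_V(w)]\cdot|[w,A(x)]|\le p^{\alpha(x)}|T(x)|.$$
If $g$ is small, then \eqref{minimal} forces equality in all these estimates.
\end{proof}

\begin{lemma}\label{pair}
Let $G$ satisfy (A1), and let $x,y\in S$ with $[x,y]\ne0$. Then $\alpha(x)+\alpha(y)=n$ and $T(x)\cap T(y)=0$.
\end{lemma}

\begin{proof}
Put $w=[x,y]$. By \eqref{jacobi}, $A(x)\cap A(y)\le\C_V(w)$, so $n\le\alpha(x)+\alpha(y)$. Again by \eqref{jacobi}, $[w,V]\le T(x)+T(y)$. Hence
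$$p^n\le|T(x)+T(y)|\le|T(x)|\,|T(y)|=p^{2n-\alpha(x)-\alpha(y)}\le p^n.\qedhere$$
\end{proof}

In particular $n\ge2$, and $T(x)\ne0$ for all $x\in S$. For groups with two class sizes the next lemma is contained in \cite{Isa70,Ish02}; compare also \cite{Mann}.

\begin{lemma}\label{exponent}
Let $G$ satisfy (A1). Then $p$ is odd, $G/Z$ has exponent $p$, and $G'$ is elementary abelian.
\end{lemma}

\begin{proof}
Let $g$ be small and non-central. There is $t\in G$ such that $[t,g]$ is central of order $p$. Indeed, this is clear if $g\in Z_2$, and otherwise it follows from $T(gZ_2)\ne0$. Then $t$ centralizes $g^p$ but not $g$. So $g^p$ has a smaller class than $g$, and $g^p\in Z$.

Suppose that $p=2$. Take small $g,k$ with images $x,y$ such that $w=[x,y]\ne0$, and put $h=[g,k]$. From $[g^2,k]=[g,k^2]=1$ we obtain $[h,g]=h^{-2}=[h,k]$. Thus $x-y\in\C_V(w)\le A(x)$, contrary to $w\ne0$.

So $p$ is odd. The group $G/Z$ has class $2$ and is generated by elements of order $p$, so it has exponent $p$. It follows that $\gamma_3(G)$ has exponent $p$. For all $g,k\in G$ we now have $1=[g^p,k]=[g,k]^p[g,k,g]^{\binom p2}=[g,k]^p$, and $G'$ is abelian.
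\end{proof}

\begin{lemma}\label{rankone}
Let $G$ satisfy (A1). If $\alpha(y)=1$ for some $y\in S$, then $n=2$. In particular $n\ne3$.
\end{lemma}

\begin{proof}
Suppose that $n>2$, and choose $x\in S$ with $w=[x,y]\neq0$. Then $\alpha(x)=n-1$ and $|T(x)|=p$.

Let $y'\in S\setminus A(x)$. Lemma \ref{pair} gives $\alpha(y')=1$, and then $[y,y']=0$. If there were $u\in A(y')\setminus A(y)$, then $[u,y]$ would be a non-zero multiple of $w$, and $[[u,y],y']=0$ by \eqref{jacobi}. This would give $y'\in\C_V(w)\le A(x)$. Hence $A(y')\le A(y)$, and equality holds since both have index $p$.

It follows that $A(x)\cap A(y)$ centralizes all the elements $[x,y']$, and these generate $[x,V]$. Also $A(x)=\gen{x}+(A(x)\cap A(y))$. So for $0\ne w'\in[x,V]$ we have $T(x)=[w',A(x)]=\gen{[w',x]}$. Thus $w'\mapsto[w',x]$ embeds $[x,V]$ in $T(x)$, and $n-1\le1$, a contradiction. The last assertion follows from Lemma \ref{pair}.
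\end{proof}

We now bring in the number of small elements.

\medskip
\noindent{\bf Hypothesis (A2).} $G$ is a finite $p$-group of class at least $3$ and minimal breadth $n$, and $\sigma(G)>1/p$.
\medskip

This implies (A1). It also gives $|S|+1>|V|/p$, that is,
\begin{equation}\label{dense}
|S|\ge|V|/p.
\end{equation}

\begin{thm}\label{even}
Let $G$ satisfy (A2). Then $n=2m$ is even, and $\alpha(x)=m$ for all $x\in S$.
\end{thm}

\begin{proof}
Let $x,y\in S$ with $[x,y]\ne0$. By Lemma \ref{pair} it is enough to show that $\alpha(x)=\alpha(y)$. Suppose not. Then $n>2$, so $\alpha(x),\alpha(y)\ge2$ by Lemma \ref{rankone}. An element $t\in S$ outside $A(x)\cup A(y)$ would give $\alpha(x)=n-\alpha(t)=\alpha(y)$. Hence $|S|\le2|V|/p^2$. As $p$ is odd, this contradicts \eqref{dense}.
\end{proof}

From now on $q=p^m$. The double count in the next proof is adapted from \cite[Lemma 3.1]{NKY}.

\begin{lemma}\label{orders}
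Let $G$ satisfy (A2). Then $|W|=q$ and $|V|=q^2$. For $0\ne w\in W$, the map $v\mapsto[w,v]$ is an isomorphism $V\to\gamma_3(G)$.
\end{lemma}

\begin{proof}
For $x\in S$, both $[x,V]$ and $T(x)$ have order $q$. Write $|W|=qp^k$, and suppose that $k>0$.

\smallskip
\noindent{\bf Case 1.} $m\ge2$.
Count the pairs $(w,x)$ with $0\ne w\in W$, $x\in S$ and $[w,x]=0$. Each $x$ lies in $p^k-1$ pairs, and by \eqref{minimal} each $w$ lies in at most $|V|/q^2$. Hence
$$\frac{|S|}{|V|}<\frac{p^k}{(p^k-1)q}\le\frac{3}{2p^2}<\frac1p.$$

\noindent{\bf Case 2.} $m=1$.
Partition $S$ according to the subgroup $[x,V]$ of order $p$, and let $V_1,\dots,V_d$ be the spans of the parts. These subgroups of order $p$ generate $W$, so $d\ge2$. For $i\ne j$ we have $[V_i,V_j]=0$. Since the radical is trivial, $V$ is the direct sum of the $V_i$, and each $V_i$ has dimension at least $2$. Hence $|S|/|V|\le d\,p^{-2(d-1)}<1/p$.

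\smallskip
Both cases contradict \eqref{dense}. Thus $[x,V]=W$ for all $x\in S$. If $0\ne w\in W$, Lemma \ref{basic} now gives $\C_V(w)\le\bigcap_{x\in S}A(x)=0$, so $|V|=|[w,V]|=q^2$. It also shows that $[w,V]$ contains every $T(x)$ with $x\in S$, and these generate $\gamma_3(G)$.
\end{proof}

\begin{lemma}\label{second}
Let $G$ satisfy (A2). Then $Z_2=G'Z$.
\end{lemma}

\begin{proof}
Suppose first that $Z_2'\ne1$, and put $S_0=\{x\in S\mid Z_2'\le T(x)\}$. We claim that
\begin{equation}\label{S0}
|S_0|+1\le|V|/p^2.
\end{equation}
This is clear if $S_0$ is empty, so let $x\in S_0$. By Lemma \ref{pair}, $S_0\subseteq A(x)$, which proves the claim for $m\ge2$.

Let $m=1$. Take small $g,k$ whose images $x,y$ generate $V$. Since $[Z_2,k]=T(y)=[G',k]$, we have $Z_2=\C_{Z_2}(k)G'$. As $Z_2$ is not abelian, there is $t\in\C_{Z_2}(k)\setminus Z$. Now $G=\gen{g,k,Z_2}$ gives $[t,G]\le T(x)$. So $|t^G|\le p<p^n$, which is impossible. This proves \eqref{S0}.

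Let $x\in S\setminus S_0$. If $g$ and $gt$ are small elements with image $x$, then $[Z_2,t]\le T(x)$ by Lemma \ref{basic}. So $t$ lies in the radical of the non-trivial alternating map $Z_2\times Z_2\to Z/T(x)$ induced by commutation. This radical has index at least $p^2$. Hence at most a proportion $1/p^2$ of the coset $x$ consists of small elements. Together with \eqref{S0} this yields $\sigma(G)\le2/p^2<1/p$, a contradiction.

Thus $Z_2$ is abelian. It has index $q^2=p^n$, so it is the centralizer of each element of $Z_2\setminus Z$. For small $g\notin Z_2$ we get $\C_{Z_2}(g)=Z$, and therefore $[Z_2:Z]=|[Z_2,g]|=q=|W|$.
\end{proof}

For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $\F_q^2$, put $\gen{u,v}=u_1v_2-u_2v_1$. The field in the next theorem arises as the kernel of a spread, by the classical argument of Andr\'e \cite{Andre}.

\begin{thm}\label{field}
Let $G$ satisfy (A2). One can identify $W$ with $\F_q$, and each of $V$ and $\gamma_3(G)$ with $\F_q^2$, in such a way that
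$$[u,v]=\gen{u,v},\qquad[a,v]=av\qquad(u,v\in V,\ a\in W).$$
\end{thm}

\begin{proof}
Identify $\gamma_3(G)$ with $V$ by means of one fixed non-zero element of $W$, as in Lemma \ref{orders}. Then $W$ becomes an additive group of $q$ endomorphisms of $V$. It contains $1$, and its non-zero members are invertible. By \eqref{jacobi},
\begin{equation}\label{linear}
[u,v]\,t=[t,v]\,u\qquad(u,v\in V,\ t\in A(u)).
\end{equation}

Let $u\ne0$. Clearly $|A(u)|\ge|V|/|W|=q$. Taking $[u,v]\ne0$ in \eqref{linear} gives $|A(u)|\le|Wu|=q$. Hence $[u,V]=W$. Taking $[u,v]=1$ we get $A(u)=Wu$, and letting $v$ vary we see that $Wu$ is invariant under $W$. Consequently two subgroups of the form $Wu$ are equal or meet trivially.

Let $K$ be the ring of endomorphisms of $V$ leaving every $Wu$ invariant, so that $W\subseteq K$. Suppose that $\phi\in K$ kills some $u\ne0$. For $v\notin Wu$ we have $\phi v=\phi(u+v)\in Wv\cap W(u+v)=0$. Such $v$ generate $V$, so $\phi=0$. Thus $\phi\mapsto\phi u$ embeds $K$ in $Wu$, and $K=W$. This is a finite division ring, hence a field.

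Putting $t=au$ in \eqref{linear} gives $[au,v]=a[u,v]$. So the bracket is a non-zero alternating $K$-bilinear form on the plane $V$, and it is the determinant in a suitable basis.
\end{proof}

\section{Examples}\label{examples}

We give three constructions. The first supplies all the groups satisfying (A2), the second shows that the bound $1/p$ is sharp, and the third is needed for Theorem \ref{generation}. In this section $p$ is odd.

Let $q=p^m$, $K=\F_q$ and $V=K^2$. Let $D$ be a finite $\F_p$-space and $f:V\times V\to V\oplus D$ an alternating $\F_p$-bilinear map. Put
$$\kappa(u,v)=\tfrac14\big(u_1v_1(u_2+v_2),\,-u_2v_2(u_1+v_1)\big)\in V.$$
Let $\G(f)$ be the set $V\times K\times(V\oplus D)$, where the product of $(u,a,z)$ and $(v,b,z')$ is
$$\big(u+v,\ a+b+\tfrac12\gen{u,v},\ z+z'+\tfrac12(av-bu)+\kappa(u,v)+\tfrac12f(u,v)\big).$$
Associativity follows from the identities $\gen{u,v}t+\gen{v,t}u=\gen{u,t}v$ and
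$$\kappa(u,v)+\kappa(u+v,t)-\kappa(v,t)-\kappa(u,v+t)=-\tfrac14\gen{u,t}v.$$
Thus $\G(f)$ is a group, in which the elements $(0,a,z)$ form the additive group $K\oplus V\oplus D$. Since $\kappa$ is symmetric, the commutator of $(u,a,z)$ and $(v,b,z')$ is
\begin{equation}\label{comm}
\big(0,\ \gen{u,v},\ av-bu+\tfrac12\gen{u,v}(u+v)+f(u,v)\big).
\end{equation}
So the center consists of the elements $(0,0,z)$. The central quotient is $V\times K$ with the product
\begin{equation}\label{heis}
(u,a)(v,b)=(u+v,\ a+b+\tfrac12\gen{u,v}),
\end{equation}
which is a standard model of ${\rm U}_3(q)$.

\begin{proposition}\label{model}
The group $\G(f)$ has class $3$ and minimal breadth $2m$, and
$$\sigma(\G(f))=|S_f|/q^2,\quad\text{where}\quad S_f=\{u\in V\mid f(u,Ku)\subseteq Ku\}.$$
In particular $\sigma(\G(0))=1$.
\end{proposition}

\begin{proof}
The central quotient has class $2$ and order $q^3$. By \eqref{comm}, an element $(0,a,z)$ with $a\ne0$ has $q^2$ conjugates. If $u\ne0$, the centralizer of $(u,a,z)$ consists of the $(tu,b,z')$ with $t\in K$ and $f(u,tu)=(b-at)u$. For each $t$ there is at most one such $b$. Hence the class has size at least $q^2$, with equality if and only if $u\in S_f$.
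\end{proof}

\begin{proposition}\label{sharp}
For every $n\ge1$ there is a finite $p$-group $G$ of class $3$ and minimal breadth $n$ with $\sigma(G)=1/p$.
\end{proposition}

\begin{proof}
For $n=1$ take a group of order $p^4$ and class $3$. It has an abelian maximal subgroup, and the elements outside this subgroup have $p^2$ conjugates.

Let $n\ge2$, $R=\F_{p^{n-1}}$ and $U=R^4$. Let $\omega$ be a non-degenerate alternating form on $U$, and $\tau\ne1$ a symplectic transvection. Let $H=U\times R\times U$ with the product
$$(u,c,z)(u',c',z')=(u+u',\ c+c'+\tfrac12\omega(u,u'),\ z+z').$$
The map $t:(u,c,z)\mapsto(\tau u,c,z+u)$ is an automorphism of $H$. Its $i$-th power sends $(u,c,z)$ to $(\tau^iu,c,z+\tau_iu)$, where $\tau_i=i+\binom i2(\tau-1)$. Here $\tau_p=0$, and $\tau_i$ is invertible for $0<i<p$. So $t$ has order $p$. Put $G=H\rtimes\gen t$.

The elements of $H$ with $u=0$ are central in $G$. If $u\ne0$, the $H$-class of $(u,c,z)$ is $\{u\}\times R\times\{z\}$, and $t^i$ moves it for $0<i<p$. Hence this element has $p^n$ conjugates in $G$, and it commutes with nothing outside $H$. The elements outside $H$ therefore have at least $|U|=p^{4(n-1)}>p^n$ conjugates. So the small elements are those of $H$. Finally, $G/\Z(G)\cong U\rtimes\gen\tau$ has class $2$.
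\end{proof}

\begin{thm}\label{five}
For every $k\ge1$ there is a finite $p$-group of class $3$ and minimal breadth $5k$ which is generated by its small elements.
\end{thm}

\begin{proof}
Put $r=p^k$. The free product of three groups $\gen{s_1},\gen{s_2},\gen{s_3}$ of order $2$ is residually finite. So it has a finite quotient whose Cayley graph $\Gamma$ is cubic, bipartite and of girth greater than $180r^4$. A connected vertex-transitive graph of valency $d$ has connectivity at least $2(d+1)/3$ \cite[Theorem 3.4.2]{GR}, so $\Gamma$ is $3$-connected.

We read $i$ modulo $3$. Define $\F_r$-spaces as follows. The space $Y$ has the vertices $y$ as a basis, and $H$ has a basis $h_{y,i}$ indexed by the pairs $(y,i)$. The spaces $X$ and $P$ have bases $x_e$ and $z_e$ indexed by the edges. The space $Q$ is generated by symbols $t_e$, subject to the relations that the three symbols at each vertex have sum $0$. For the edge $e=\{y,ys_i\}$ we also write $x_{y,i}$, $z_{y,i}$, $t_{y,i}$.

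On $L=X\oplus Y\oplus H\oplus P\oplus Q$ define an alternating bracket by
\begin{gather*}
[x_{y,i},y]=h_{y,i},\\
[h_{y,i},x_{y,i+1}]=[h_{y,i+1},x_{y,i}]=z_{y,i},\qquad[h_{y,i},x_{y,i}]=z_{ys_i,i-1},\\
[h_{y,i},ys_i]=t_{y,i},\qquad[h_{y,i},y]=\varepsilon_it_{y,i+1},
\end{gather*}
where $\varepsilon_1=-1$ and $\varepsilon_2=\varepsilon_3=1$. All other pairs of generators have bracket $0$. The expression $[[x,y],x']$ is symmetric in $x,x'\in X$, and $[[x,y],y']$ is symmetric in $y,y'\in Y$. Hence $L$ is a Lie algebra of class $3$.

Let $Q_y=[H,y]$ be the span of the three $t_{y,i}$. A combination of the defining relations of $Q$, with coefficients $\lambda(v)$, has coefficient $\lambda(v)+\lambda(v')$ at the edge $\{v,v'\}$. Suppose that it involves only edges through two given vertices $y,y'$. Since $\Gamma\setminus\{y,y'\}$ is connected, $\lambda$ agrees there with a multiple of the sign function of the bipartition, and that function gives the zero relation. So the combination is one of the two relations at $y$ and $y'$ only. Consequently $Q_y+Q_{y'}$ has dimension $3$ if $y,y'$ are adjacent, and $4$ otherwise. In particular any two of the $t_{y,i}$ form a basis of $Q_y$.

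Let $0\ne w=\sum c(y,i)h_{y,i}\in H$. We show in three steps that
\begin{equation}\label{rank5}
\dim[w,L]\ge5.
\end{equation}
Suppose not, and let $\Sigma$ be the set of vertices $y$ with some $c(y,i)\ne0$.

\smallskip
\noindent{\bf Step 1.} {\it $|\Sigma|\le18r^4$.}

With $y'=ys_i$ we have
\begin{align*}
[w,x_{y,i}]={}&\big(c(y,i+1)+c(y',i+1)\big)z_{y,i}+\big(c(y,i-1)+c(y',i)\big)z_{y,i-1}\\
&+\big(c(y,i)+c(y',i-1)\big)z_{y',i-1},\\
[w,y]={}&\sum_j\big(\varepsilon_jc(y,j)t_{y,j+1}+c(ys_j,j)t_{y,j}\big).
\end{align*}
Call $y$ \emph{quiet} if $w$ commutes with $y$ and with the three $x_{y,i}$. For such $y$ the first formula gives $c(ys_i,i)=-c(y,i-1)$, and then the second gives $2c(y,1)t_{y,2}=0$. So $c(y,1)=0$. The first formula also gives $c(y,3)=-c(ys_1,1)$ and $c(y,2)=-c(ys_2,1)$. Thus $y\notin\Sigma$ whenever $y$, $ys_1$ and $ys_2$ are all quiet.

Each $z_e$ occurs in only three of the coordinate subspaces $[H,x_{e'}]$. A non-zero vector lies in at most two of the $Q_y$, since $\Gamma$ has no triangles. As $|[w,L]|\le r^4$, at most $3r^4$ of the elements $x_e$ and $y$ fail to commute with $w$. So at most $6r^4$ vertices are not quiet, and Step 1 follows.

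\smallskip
There are now at most $180r^4$ vertices within distance $2$ of $\Sigma$, so they induce a forest. Let $\mathcal T$ be a component of it. Distances in the next two steps are taken in $\mathcal T$.

\smallskip
\noindent{\bf Step 2.} {\it $\dim[w,X]\ge3$.}

Let $P_y$ be the span of the six basis vectors $z_{y,i}$, $z_{ys_i,i-1}$. Identify it with the space of quadratic forms in $\xi_1,\xi_2,\xi_3$ by $\xi_i\xi_j=[h_{y,i},x_{y,j}]$, and put $c_y=\sum c(y,i)\xi_i$. If $ys_j\notin\Sigma$, then $[w,x_{y,j}]=c_y\xi_j$. This settles the case $|\Sigma\cap\mathcal T|=1$.

Otherwise choose $y,y'\in\Sigma\cap\mathcal T$ at maximal distance, and let the path from $y$ to $y'$ start with $\{y,ys_i\}$. Then $[w,X]$ contains the plane $\Pi_y$ spanned by the $c_y\xi_j$ with $j\ne i$, and the analogous plane $\Pi_{y'}\le P_{y'}$. Suppose that these planes coincide.

For $j\ne i$, the edge indexing $\xi_j^2$ has an end at distance at least $3$ from $y'$, so $\xi_j^2\notin P_{y'}$. The vector $\xi_{i+1}\xi_{i+2}=z_{y,i+1}$ could lie in $P_{y'}$ only if $y'=ys_i$. But then the only $z_{y,j}$ in $P_{y'}$ are $z_{y,i}$ and $z_{y,i-1}$. Hence every element of $P_y\cap P_{y'}$ is divisible by $\xi_i$. It follows that $c_y$ is a multiple of $\xi_i$, so $\Pi_y$ is spanned by the $z_e$ for two edges through $y$. The same holds for $y'$, which is impossible.

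\smallskip
\noindent{\bf Step 3.} {\it $\dim[w,Y]\ge2$.}

Call $\{y,ys_i\}$ \emph{occupied} if $c(y,i)$ or $c(ys_i,i)$ is non-zero. If $y$ lies on exactly one occupied edge, then $0\ne[w,y]\in Q_y$. Suppose that $\mathcal T$ has at least two occupied edges, and choose ends $y,y'$ of such edges at maximal distance. Each lies on exactly one occupied edge. They are not adjacent, so $Q_y\cap Q_{y'}=0$, and $[w,y]$, $[w,y']$ are independent. If instead $\mathcal T$ has a single occupied edge, with ends $y$ and $y'=ys_i$, the same conclusion follows from the independence of $t_{y,i}$, $t_{y,i+1}$ and $t_{y',i+1}$.

\smallskip
Since $[w,X]\le P$ and $[w,Y]\le Q$, Steps 2 and 3 give a contradiction. This proves \eqref{rank5}.

It remains to pass to a group. The ideal $I=X\oplus H\oplus P\oplus Q$ has class $2$, so it is a group under $a*b=a+b+\frac12[a,b]$. For $y\in Y$ let $\delta_y(a)=[a,y]$. These derivations of $I$ commute, and $L$ has class $3$. Hence $y\mapsto1+\delta_y+\frac12\delta_y^2$ is an action of the additive group $Y$ by automorphisms of $I$. Put $G=I\rtimes Y$.

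The subgroup $P\oplus Q$ is central in $G$. Modulo this subgroup, the commutator of two elements is the bracket of their components in $X\oplus Y$. The class of an element $h\in H\oplus P\oplus Q$ is $h+[h,L]$. Thus $G$ has class $3$ and $G'=H\oplus P\oplus Q$. By \eqref{rank5}, every element of $G'$ outside $P\oplus Q$ has at least $r^5$ conjugates.

Every non-zero element of $X\oplus Y$ has a non-zero bracket with some $x_e$ or some vertex. So Lemma \ref{basic} shows that the elements outside $G'$ also have at least $r^5$ conjugates. The centralizer of a scalar multiple of $x_e$ contains subgroups of index $r^3$ in $I$ and $r^2$ in $Y$. The centralizer of a scalar multiple of a vertex contains $Y$ and a subgroup of index $r^5$ in $I$. These elements are therefore small, and they generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Combine Lemmas \ref{pair}, \ref{exponent} and \ref{rankone} with Theorem \ref{five}.
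\end{proof}

\section{Proof of Main Theorem}

We first show that a group satisfying (A2) is isoclinic to some $\G(f)$. We then describe $S_f$ by binary forms over $K=\F_q$ and count their zeros. Throughout, $p$ is odd.

The first step uses Baer's addition on a group of class $2$ \cite{Baer} and the class $3$ truncation of the Lazard bracket. Only division by $2$ occurs, so $p=3$ is allowed.

\begin{lemma}\label{normal}
Let $G$ satisfy (A2). Then $G$ is isoclinic to $\G(f)$ for some $D$ and $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{exponent}, $G/Z$ is an $\F_p$-space under $x+y=xy[x,y]^{-1/2}$. Write $G'$ additively, and for $x,y\in G/Z$ put
$$\{x,y\}=[x,y]-\tfrac12[x,y,x]-\tfrac12[x,y,y]\in G'.$$
This map is skew-symmetric. Triple commutators are trilinear, and
$$[x+y,t]=[x,t]+[y,t]+[x,t,y]-\tfrac12[x,y,t].$$
Hence, by \eqref{jacobi},
$$\{x+y,t\}-\{x,t\}-\{y,t\}=-\tfrac12\big([x,y,t]+[y,t,x]+[t,x,y]\big)=0.$$
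So the map is bilinear and alternating.

Use Lemma \ref{second} and the identifications of Theorem \ref{field}. Choosing a complement to $W$, we write $G/Z=V\oplus K$, and the group law becomes \eqref{heis}. Choosing complements in $G'$, we write $G'=K\oplus V\oplus D$, where $V=\gamma_3(G)$, $V\oplus D=G'\cap Z$, and $K$ maps identically onto $W$. Define $f$ by $\{(u,0),(v,0)\}=(\gen{u,v},f(u,v))$. By bilinearity,
$$\{(u,a),(v,b)\}=(\gen{u,v},\ av-bu+f(u,v)).$$
Therefore the commutator map of $G$ is given by \eqref{comm}.
\end{proof}

\begin{lemma}\label{moves}
The groups $\G(f)$ and $\G(f_1)$ are isoclinic in each of the following cases.
\begin{enumerate}
\item $f_1(u,v)=f(u,v)+\phi(u)v-\phi(v)u+\psi(\gen{u,v})$, where $\phi:V\to K$ and $\psi:K\to V\oplus D$ are $\F_p$-linear.
\item $f_1(Au,Av)=\theta f(u,v)$, where $A\in{\rm GL}_2(K)$ and $\theta$ is an automorphism of $V\oplus D$ which agrees with $(\det A)A$ on $V$.
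\end{enumerate}
\end{lemma}

\begin{proof}
In (1), use $(u,a)\mapsto(u,a-\phi(u))$ on the central quotients and $(c,z)\mapsto(c,z+\psi(c))$ on the commutator subgroups. In (2), use $(u,a)\mapsto(Au,a\det A)$ and $(c,z)\mapsto(c\det A,\theta z)$. These maps respect \eqref{heis} and \eqref{comm}.
\end{proof}

By (2) we are free to change the basis of $V$. We may also shrink $D$, provided that $V\oplus D$ still contains the values of $f$.

A \emph{line} will mean a one-dimensional $K$-subspace of $V$. Put $u^{(i)}=(u_1^{p^i},u_2^{p^i})$. For a polynomial $F$ over $K$ in $m$ pairs of variables $U_0,\dots,U_{m-1}$, put
$$F[u]=F(u^{(0)},\dots,u^{(m-1)}).$$
Let $F^*$ be obtained by raising the coefficients to the $p$-th power and replacing $U_i$ by $U_{i+1}$, with indices modulo $m$. Then $F^*[u]=F[u]^p$ for $u\in V$.

\begin{lemma}\label{zeros}
Let $F\ne0$ be homogeneous of degree $d_i\le2$ in $U_i$ for each $i$. Then $F[u]$ vanishes on at most $\sum d_ip^i$ lines. The bound remains valid after any cyclic shift of the $d_i$.
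\end{lemma}

\begin{proof}
As $d_i<p$, distinct monomials of $F$ give distinct monomials in $u_1,u_2$. So $F[u]$ is a non-zero binary form of degree $\sum d_ip^i$. For the last assertion, replace $F$ by $F^*$ repeatedly.
\end{proof}

In the next theorem $B$ denotes a $K$-bilinear map $V\times V\to V$. Different members of the list may give isoclinic groups.

\begin{thm}\label{list}
A group $\G(f)$ with $\sigma(\G(f))>1/p$ is isoclinic to $\G(0)$ or to the group defined by one of the following maps.
\begin{enumerate}
\item[(a)] $m=2$, $D=\F_p$, and $f(u,v)=\Tr\gen{u,v^{(1)}}\in D$.
\item[(b)] $m=2$, $D=0$, and $f(u,v)=B(u,v^{(1)})-B(v,u^{(1)})$. Here the form $\gen{u,B(u,u^{(1)})}$ is the product of $\gen{u,u^{(1)}}$ and a non-zero linear form, or else $p=3$ and it vanishes on exactly four or five lines.
\item[(c)] $m=3$, $D=0$, and $f(u,v)=B(u^{(1)},v^{(2)})-B(v^{(1)},u^{(2)})$. Here the value of $\gen{u,B(u^{(1)},u^{(2)})}$ at $u=(s,1)$ is a non-zero constant multiple of a function
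$$\Tr(bs^{p+p^2}+cs)+d\qquad(b,c\in K,\ d\in\F_p)$$
having $p^2$ or $p^2+p$ zeros in $K$.
\end{enumerate}
The groups in this list have $\sigma=(1+N(q-1))/q^2>1/p$, where $N$ is $p+1$ or $p+2$ if $m=2$, and $p^2+1$ or $p^2+p+1$ if $m=3$. All four values occur.
\end{thm}

\begin{proof}
{\bf Step 1.} {\it Equations for $S_f$.}

The maps $s\mapsto s^{p^i}$, $0\le i<m$, form a $K$-basis of the space of $\F_p$-linear maps $K\to K$. Since $f$ is alternating, it therefore has a unique expression
\begin{equation}\label{expand}
f(u,v)=\psi(\gen{u,v})+\sum_{0\le i<j<m}\big(B_{ij}(u^{(i)},v^{(j)})-B_{ij}(v^{(i)},u^{(j)})\big),
\end{equation}
where $\psi$ is $\F_p$-linear, the $B_{ij}$ are $K$-bilinear, and all take values in $V\oplus(K\otimes_{\F_p}D)$. The $D$-component of $f$ is fixed by the Frobenius map of $K\otimes D$. By uniqueness, so is the corresponding component of $\psi$. Thus $\psi$ takes values in $V\oplus D$, and by Lemma \ref{moves} we may assume that $\psi=0$.

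Let $B'_{ij}$ and $E_{ij}$ be the components of $B_{ij}$ in $V$ and $K\otimes D$. We regard $E_{ij}$ as a tuple of polynomials in $U_i,U_j$, using a basis of $D$, and we put
$$F_{ij}=\gen{U_0,B'_{ij}(U_i,U_j)}.$$
If $i>0$ and $F_{ij}=0$, then $B'_{ij}=0$. If $F_{0j}=0$, then each map $u\mapsto B'_{0j}(u,v)$ preserves all lines, so it is a scalar. In this case Lemma \ref{moves}(1) removes the contribution of $B'_{0j}$. We may thus assume that $B'_{ij}=0$ whenever $F_{ij}=0$.

If all $E_{ij}$ and $F_{ij}$ vanish, as happens for $m=1$, we obtain $\G(0)$. Assume from now on that one of them is non-zero.

Call a line $\ell$ \emph{flat} if $f(\ell,\ell)\subseteq\ell$, and let $N$ be the number of flat lines. By \eqref{expand},
\begin{equation}\label{online}
f(su,tu)=\sum_{i<j}(s^{p^i}t^{p^j}-t^{p^i}s^{p^j})B_{ij}(u^{(i)},u^{(j)})\qquad(s,t\in K).
\end{equation}
The functions $s^{p^i}t^{p^j}$ are linearly independent. So $Ku$ is flat if and only if all $E_{ij}[u]$ and $F_{ij}[u]$ vanish.

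For any line $\ell$, the set $S_f\cap\ell$ is the radical of the alternating map $\ell\times\ell\to(V\oplus D)/\ell$ induced by $f$. If $\ell$ is not flat, this radical has index at least $p^2$. Hence
\begin{equation}\label{count}
1+N(q-1)\le|S_f|\le1+N(q-1)+(q+1-N)(q/p^2-1).
\end{equation}
The upper bound increases with $N$. By assumption, $|S_f|>q^2/p$.

\smallskip
\noindent{\bf Step 2.} {\it $m\le3$.}

Suppose that $m\ge4$, and apply Lemma \ref{zeros}. If $E_{ij}\ne0$, then $N\le1+p^{m-2}$. If $F_{0j}\neq0$, then $N\le2+p^j$ for $j\le m-2$, and $N\le1+2p$ for $j=m-1$. If $F_{ij}\ne0$ with $i>0$, we shift an index other than $0,i,j$ to $m-1$. In all cases
$$N\le p^{m-2}+p^{m-3}+p^{m-4}.$$
By \eqref{count}, $|S_f|\le Nq+q^2/p^2$. Thus $|S_f|/q^2\le2/p^2+1/p^3+1/p^4<1/p$, a contradiction.

\smallskip
\noindent{\bf Step 3.} {\it The case $m=2$.}

Write $E=E_{01}$ and $F=F_{01}$. Here $|S_f|=1+N(p^2-1)$, which exceeds $p^3$ exactly when $N\ge p+1$. By Lemma \ref{zeros}, $N\le p+2$.

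We use the following observation. Any three distinct lines are spanned by $(1,0)$, $(0,1)$ and $(1,1)$ in a suitable basis. If $E_0$ is a bilinear form in $U_0,U_1$ and $E_0[u]$ vanishes on these lines, then $E_0$ is a multiple of $\gen{U_0,U_1}$. The form $\gen{u,u^{(1)}}$ vanishes exactly on the $p+1$ lines spanned by vectors of $\F_p^2$.

Suppose that $E\ne0$. By the observation we may assume that $E=\gen{U_0,U_1}\gamma$ with $\gamma\ne0$, and then these $p+1$ lines are the flat lines. The $D$-component of $f$ is $(\Tr\gen{u,v^{(1)}})\gamma$, so $\gamma\in D$. The binary form $F[u]$ is divisible by $\gen{u,u^{(1)}}$, whence $F=\gen{U_0,z}\gen{U_0,U_1}$ for some $z\in V$. An automorphism of $V\oplus D$ fixing $V$ pointwise and sending $\gamma$ to $\gamma-z$ makes $F$ zero. Removing $B'_{01}$ as in Step 1 and shrinking $D$, we obtain (a).

Suppose that $E=0$. We may take $D=0$, and for $p=3$ we have (b). Let $p\ge5$. Write $U_1=(\xi,\eta)$ and $F=F_1\xi+F_2\eta$, with $F_1,F_2$ quadratic in $U_0$.

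If $F$ is irreducible, then $F_1$ and $F_2$ are coprime. On a flat line $u^{(1)}$ is then proportional to $(F_2(u),-F_1(u))$, so the binary quintic $F^*(U_0,(F_2,-F_1))$ vanishes on every flat line. This quintic is non-zero. Otherwise $F$ would divide $F^*$ by Gauss's lemma, whereas $F^*$ has degree $1$ in $U_0$. Hence $N\le5<p+1$, a contradiction.

So $F$ is reducible. A factorization into a quadratic form in $U_0$ and a linear form in $U_1$ would give $N\le3$. Therefore $F$ is a linear form in $U_0$ times a bilinear form, and the latter vanishes on at least $p$ lines. The observation gives (b).

In (b), a suitable choice of the linear factor gives either $N=p+1$ or $N=p+2$.

\smallskip
\noindent{\bf Step 4.} {\it The case $m=3$.}

If $F_{01}$, $F_{02}$ or some $E_{ij}$ is non-zero, then $N\le2p+1$ by Lemma \ref{zeros}. Now \eqref{count} gives $|S_f|\le3p^4-2p^2<p^5$, a contradiction. So we may take $D=0$, and only the trilinear form $F=F_{12}$ is non-zero.

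For $s\ne0$ the function $t\mapsto s^pt^{p^2}-t^ps^{p^2}$ is non-zero. Hence, by \eqref{online}, a line which is not flat meets $S_f$ trivially. Thus $|S_f|=1+N(p^3-1)$, which exceeds $p^5$ exactly when $N\ge p^2+1$.

If $F$ were reducible, it would be the product of a linear and a bilinear form, and $N\le p+2$. So $F$ is irreducible. Write $U_2=(\xi,\eta)$ and
$$F=F_1\xi+F_2\eta,\qquad F^*=F_3\xi+F_4\eta.$$
The polynomial $R=F_1F_4-F_2F_3$ has degree $2$ in each of $U_0,U_1$, and $R[u]$ vanishes on the flat lines. Since $N>2p+2$, Lemma \ref{zeros} gives $R=0$. Hence $F_1F^*=F_3F$. As $F$ is irreducible, $F_1\ne0$ and $F$ divides $F^*$. So $F^*$ is a scalar multiple of $F$.

By Lemma \ref{zeros}, $F[u_0]\ne0$ for some $u_0$. Then $F_0=F/F[u_0]$ satisfies $F_0^*=F_0$. Choose the basis so that $(1,0)$ spans a flat line. Comparing coefficients in $F_0^*=F_0$, we find
$$F_0[(s,1)]=\Tr(bs^{p+p^2}+cs)+d\qquad(b,c\in K,\ d\in\F_p).$$
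This function has $N-1$ zeros in $K$.

If $b=0$, it is affine and non-zero, so it has $0$ or $p^2$ zeros. If $b\ne0$, then $\Tr(bs^{p+p^2})$ is a non-degenerate ternary quadratic form over $\F_p$, since over $K$ it becomes $bX_1X_2+b^pX_2X_0+b^{p^2}X_0X_1$. Such a form takes the value $0$ exactly $p^2$ times. It takes each other value $p^2+p$ or $p^2-p$ times, and both cases occur. Completing the square, and using $N\ge p^2+1$, we get $N-1=p^2$ or $p^2+p$. This is (c).

Every trilinear form is $\gen{U_0,B(U_1,U_2)}$ for some $B$. So both values of $N$ occur, with $b=1$, $c=0$ and suitable $d$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The group $G$ satisfies (A2). By Lemma \ref{exponent} and Theorem \ref{even}, $p$ is odd and $n=2m$. By Lemma \ref{normal}, $G$ is isoclinic to some $\G(f)$, so $G/\Z(G)\cong{\rm U}_3(p^m)$.

By Theorem \ref{list}, either $G$ is isoclinic to $\G(0)$ and $\sigma(G)=1$, or $G$ is isoclinic to one of the groups listed there. Substituting the four values of $N$ gives the values of $\sigma(G)$ in (2) and (3). They all occur, and they all lie strictly between $1/p$ and $1$.

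By Proposition \ref{known}, what we have just proved applies to $\mathcal H_m/\Z(\mathcal H_m)$. This group has $\sigma=1$, so it is isoclinic to $\G(0)$, which gives (1). The last assertion is Proposition \ref{sharp}.
\end{proof}

\end{document}
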